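\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mk}{\mathbb{M}_{\kappa}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dk}{d_{\kappa}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

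\title[Laguerre tessellations with arbitrary weight measures]{Poisson--Laguerre tessellations with arbitrary weight measures and their sections in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson--Laguerre tessellations, spaces of constant curvature, sectional distributions, random coverings, capacity}

\begin{abstract}
We characterise the weight measures for which a Poisson--Laguerre diagram in spherical, Euclidean or hyperbolic space is a tessellation, without assuming local finiteness. For every weight measure we also identify the law of each totally geodesic section and decide whether that section is a tessellation. Both criteria follow from a stronger estimate: the probability that the cells fail to cover a Borel set is comparable to an explicit capacity of that set, with constants depending only on the dimension. The proof extends Kahane's capacity theorem for random arcs to random balls in every dimension.
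\end{abstract}

\maketitle

\section{Introduction}

A Laguerre diagram divides a space among weighted nuclei by giving each point to the nucleus with the best power there. Suppose that the weighted nuclei form a Poisson process which is homogeneous in space and has weight intensity $\mu$. One then wants to know for which $\mu$ the diagram is a tessellation, and what its sections look like.

In Euclidean space, Gusakova, Kabluchko and Th\"ale \cite{GKT} identified the sections of the Poisson--Voronoi tessellation as Poisson--Laguerre tessellations. Gusakova and in Wolde-L\"ubke \cite{GW} extended this to a large class of weight densities. The hyperbolic theory is due to Gusakova and Spanos \cite{GS}. Spanos \cite{Spanos} treated both signs of the curvature together, obtaining a necessary and sufficient integrability condition for existence and a formula for the sectional distributions.

The theorems of \cite{GS,Spanos} assume that $\mu$ is locally finite. This excludes models in which the weights accumulate at a finite level, such as the normal fans of the beta-star sets of Godland, Kabluchko and Th\"ale \cite{Star}. Euclidean densities of this kind are allowed in \cite{GW}, but only under a sufficient condition of polynomial blow-up. The difficulty is that existence now depends on whether infinitely many small random balls cover the space. This link was used in \cite{Star} to locate a phase transition for beta-star sets. Its critical case in higher dimensions was settled by B\"uhler, Gusakova and Recke \cite{BGR}, who also found further critical intensities in that model.

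Covering by small random sets is Dvoretzky's problem. On the circle, Shepp \cite{Shepp} found the criterion for complete covering, and Kahane \cite{Kahane} proved that a compact set is almost surely covered exactly when a certain capacity vanishes. Kahane's higher-dimensional result concerns homothetic simplices and does not apply to balls; see \cite{BE} for partial results on Poisson balls. Recently Zhou \cite{Zhou} obtained the exact criterion for covering a whole flat torus by balls.

In this paper we remove the local finiteness assumption from both main theorems of \cite{Spanos}. To do so, we prove a two-sided capacity estimate for Poisson balls which holds for all Borel sets, in all dimensions and all three geometries. To our knowledge this estimate is new for $d\geq2$, even in Euclidean space. Complete covering in the flat case is due to Zhou, whose work also involves Poisson processes and positive association. Our estimate is modelled on Lyons' theorem for percolation on trees \cite{Lyons}, with the Harris--FKG inequality taking the place of independence.

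\subsection{Main results}
Let $\Mk$, $d\geq1$, be the standard space of constant curvature $\kappa$, with distance $\dk$. Rescaling the metric multiplies $\mu$ by a constant, so we take $\kappa\in\{-1,0,1\}$. For $p=(v,h)\in\Mk\times(0,\infty)$ and $u\in\Mk$, put
\[
\pow(p,u)=h\,c_\kappa(\dk(v,u)),
\]
where $c_1(r)=\cos r$, $c_0(r)=e^{r^2}$ and $c_{-1}(r)=\cosh r$. For $\kappa=0$, the logarithm of $\pow$ is the usual power function with additive weight $\log h$. Large powers win on the sphere and small powers win otherwise. We therefore write $x\prec y$, read ``$x$ is better than $y$'', to mean $x>y$ if $\kappa=1$ and $x<y$ if $\kappa\leq0$. For a countable set $A$ of weighted points and $p\in A$, let
\[
C(p,A)=\{u\in\Mk:\pow(p,u)\preceq\pow(p',u)\text{ for all }p'\in A\}.
\]
Those of these sets that have non-empty interior are the \emph{cells} of the Laguerre diagram $\cL(A)$.

Let $\mu$ be a non-zero $s$-finite measure on $(0,\infty)$, that is, a countable sum of finite Borel measures. This is the usual generality for Poisson processes \cite{LP}. Let $\eta_\mu$ be a Poisson process with intensity measure $\Vol\otimes\mu$, and put $\cL^d_\kappa(\mu)=\cL(\eta_\mu)$.

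Write $V(\rho)$ for the volume of a ball of radius $\rho$, with $V(\rho)=0$ for $\rho\leq0$. For $s>0$, let $D_s=\{t>0:t\prec s\}$. For $t\in D_s$, define
\[
\rho_s(t)=\begin{cases}\arccos(s/t),&\kappa=1,\\ \sqrt{\log(s/t)},&\kappa=0,\\ \arcosh(s/t),&\kappa=-1,\end{cases}
\]
and set $\rho_s(t)=0$ for other $t$. The set where $(v,h)$ has power better than $s$ is the open ball $B(v,\rho_s(h))$. Hence
\[
G_\mu(s)=\int V(\rho_s(t))\,\mu(\dd t)
\]
is the expected number of generators with power better than $s$ at a given point. This function is monotone, so exactly one of three cases occurs. We call $\mu$
\begin{itemize}
\item \emph{regular} if $G_\mu$ is everywhere finite;
\item \emph{degenerate} if $G_\mu$ is everywhere infinite;
\item \emph{explosive} if there is a threshold $s_*\in(0,\infty)$ with $G_\mu(s)<\infty$ for $s\prec s_*$ and $G_\mu(s)=\infty$ for $s\succ s_*$.
\end{itemize}
A locally finite measure is never explosive (Lemma~\ref{le:weights}). For $\kappa\neq0$, the regular measures are exactly the locally finite ones that satisfy the integrability condition of \cite{Spanos}. Indeed, $V(\rho_s(t))$ has order $1$ as $t\to\infty$ on the sphere. In hyperbolic space it has order $t^{1-d}$ as $t\to0$, or $\log(1/t)$ if $d=1$.

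For explosive $\mu$, we introduce the kernel
\begin{equation}\label{eq:kernel}
\Phi_\mu(r)=\exp\Big(\int V\big(\rho_{s_*}(t)-r\big)\,\mu(\dd t)\Big),\qquad r\geq0.
\end{equation}
For $1\leq k\leq d$, the \emph{energy condition} of order $k$ is
\begin{equation}\tag{$\mathrm{EC}_k$}\label{eq:EC}
\mu\text{ is regular,}\quad\text{or}\quad\mu\text{ is explosive and }\int_0^1\Phi_\mu(r)\,r^{k-1}\,\dd r=\infty.
\end{equation}
Statements that a diagram is a tessellation are understood conditionally on $\eta_\mu\neq\emptyset$. This matters only for finite $\mu$ on the sphere. We write $\omega_m$ for the surface area of $\mathbb S^{m-1}$.

\begin{theorem}\label{thm:existence}
Let $d\geq1$ and let $\mu$ be a non-zero $s$-finite measure on $(0,\infty)$. Then $\cL^d_\kappa(\mu)$ is almost surely a tessellation if and only if $(\mathrm{EC}_d)$ holds. When it holds, the tessellation is almost surely face-to-face and normal, and its cells are bounded. When it fails, some point lies in no cell with positive probability, and with probability one if $\kappa\leq0$.
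\end{theorem}

\begin{theorem}\label{thm:section}
Let $L_k\subset\Mk$ be a totally geodesic subspace of dimension $1\leq k<d$. For every non-zero $s$-finite $\mu$,
\[
\cL^d_\kappa(\mu)\cap L_k\stackrel{d}{=}\cL^k_\kappa(\tilde\mu),
\]
where $\tilde\mu$ has the $[0,\infty]$-valued density
\[
\frac{\tilde\mu(\dd s)}{\dd s}=
\begin{cases}
\displaystyle\omega_{d-k}\,s^k\int_{D_s}|t^2-s^2|^{\frac{d-k}2-1}\,t^{1-d}\,\mu(\dd t),&\kappa=\pm1,\\[3mm]
\displaystyle\frac{\omega_{d-k}}{2s}\int_{D_s}\big(\log(s/t)\big)^{\frac{d-k}2-1}\,\mu(\dd t),&\kappa=0.
\end{cases}
\]
The section is almost surely a tessellation of $L_k$ if and only if \eqref{eq:EC} holds. It is then almost surely face-to-face and normal, with bounded cells.
\end{theorem}

Thus a section can be a tessellation even when the diagram itself is not. More generally, we can decide for any prescribed set whether the cells cover it. For a non-increasing kernel $\Phi$ and a Borel set $E$, let
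\[
\cE_\Phi(\sigma)=\iint\Phi(\dk(x,y))\,\sigma(\dd x)\sigma(\dd y),\qquad
\Capa_\Phi(E)=\sup_\sigma\frac1{\cE_\Phi(\sigma)},
\]
where $\sigma$ runs over the probability measures with compact support in $E$.

\begin{theorem}\label{thm:capacity}
There is a constant $K_d$, depending only on $d$, such that for every explosive $\mu$ and every Borel set $E\subset\Mk$ of diameter at most $1$,
\[
K_d^{-1}\Capa_{\Phi_\mu}(E)\leq\PP\big(\text{some point of $E$ lies in no cell}\big)\leq K_d\Capa_{\Phi_\mu}(E).
\]
An arbitrary Borel set $E$ is almost surely covered by the cells if and only if $\Capa_{\Phi_\mu}(E)=0$.
\end{theorem}

The next corollary shows that logarithmic corrections to the density can decide the outcome.

\begin{corollary}\label{cor:example}
Let $\kappa=\pm1$ and let $\mu$ be explosive with $s_*=1$. Suppose that on $D_1$, as $t\to1$, it has density
\[
\frac d{\omega_d}\,|t^2-1|^{-1-d/2}\Big(\gamma-\frac{2\beta}{\ell}+O(\ell^{-2})\Big),\qquad \ell=\log\frac1{|t-1|},
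\]
with $\gamma>0$ and $\beta\in\RR$. For $1\leq k\leq d$, the $k$-dimensional section is almost surely a tessellation if and only if $\gamma>k$, or $\gamma=k$ and $\beta\leq1$.
\end{corollary}

The case $\kappa=1$, $\beta=0$ contains the beta-star phase transition studied in \cite{Star,BGR}.

\section{Preliminaries}

\subsection{Tessellations}
A \emph{tessellation} is a locally finite covering by closed, geodesically convex sets with non-empty, pairwise disjoint interiors. It is \emph{face-to-face} if any finite intersection of cells is a face of each of them. It is \emph{normal} if, in addition, each $j$-face lies in exactly $d-j+1$ cells. As in \cite{GS}, the section $\cL\cap L_k$ consists of those sets $C\cap L_k$, $C\in\cL$, that have interior points relative to $L_k$.

\subsection{Spaces of constant curvature}
For $\kappa=1,0,-1$, let $\sin_\kappa r$ be $\sin r,\,r,\,\sinh r$ respectively, and let $\cos_\kappa$ be its derivative. Then $V'=\omega_d\sin_\kappa^{d-1}$ up to the diameter of the space, and
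\begin{equation}\label{eq:growth}
\sup_{\rho\geq\rho_0}\frac{V(\rho+R)}{V(\rho)}<\infty\qquad\text{for all }\rho_0,R>0.
\end{equation}

\begin{lemma}\label{le:lens}
There is $b_d\geq1$ with the following property. If $r=\dk(x,y)\leq1$ and $\rho>0$, with $\rho<\pi/2$ when $\kappa=1$, then
\[
V(\rho-r)\leq\Vol\big(B(x,\rho)\cap B(y,\rho)\big)\leq V(\rho-r/b_d).
\]
\end{lemma}

\begin{proof}
The intersection contains $B(x,\rho-r)$, which gives the first inequality. For the second we may assume $\rho>r/2>0$.

Let $z$ satisfy $t=\dk(x,z)\in[\rho-r/4,\rho)$, and suppose that the angle at $x$ between $y$ and $z$ is at least $2\pi/3$. On the sphere, the law of cosines gives
\[
\cos\dk(y,z)\leq\cos r\cos t-\tfrac12\sin r\sin t\leq\cos(t+r/4).
\]
In the other two geometries it gives $\dk(y,z)^2\geq r^2+t^2+rt$ and $\cosh\dk(y,z)\geq\cosh r\cosh t+\frac12\sinh r\sinh t$. In each case $\dk(y,z)\geq t+r/4\geq\rho$.

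Let $\tau=\tau(d)>0$ be the proportion of directions at $x$ that satisfy the angle condition. Since $V'$ is non-decreasing on $(0,\rho]$,
\[
\Vol\big(B(x,\rho)\setminus B(y,\rho)\big)\geq\tfrac14\tau r\,V'(\rho-r/4).
\]
By log-concavity, $\sin_\kappa(\rho-r/4)/\sin_\kappa\rho\geq\sin_\kappa(r/4)/\sin_\kappa(r/2)\geq1/3$. With $b_d=4\cdot3^{d-1}/\tau$, the volume above is therefore at least $(r/b_d)V'(\rho)\geq V(\rho)-V(\rho-r/b_d)$.
\end{proof}

\subsection{Poisson processes and random sets}
We use the Mecke formula and the mapping theorem \cite[Chapters 4 and 5]{LP}. We also use the Harris--FKG inequality \cite[Theorem 20.4]{LP}: two decreasing events $A,A'$ of a Poisson process satisfy $\PP(A\cap A')\geq\PP(A)\PP(A')$.

Probability spaces are complete. If $U$ is a random closed set and $E$ is a Borel set, then Choquet's capacitability theorem \cite[Chapter 1]{Mol} states that $\{U\cap E\neq\emptyset\}$ is an event and
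\begin{equation}\label{eq:choquet}
\PP(U\cap E\neq\emptyset)=\sup\{\PP(U\cap F\neq\emptyset):F\subset E\text{ compact}\}.
\end{equation}

\section{Laguerre tessellations}

This section gives a local version of the deterministic criteria in \cite{GW,GS,Spanos}. For $\kappa\neq0$, embed $\Mk$ in $\RR^{d+1}$ as the unit sphere or the hyperboloid. Let $\langle\cdot,\cdot\rangle$ be the Euclidean or Lorentzian form accordingly, and put $\alpha(v,h)=hv$ and $\hat u=u$. For $\kappa=0$, use the Euclidean form and put $\alpha(v,h)=(2v,-\|v\|^2-\log h)$ and $\hat u=(u,1)$. In all cases
\begin{equation}\label{eq:linear}
C(p,A)=\{u:\langle\alpha(p)-\alpha(p'),\hat u\rangle\geq0\text{ for all }p'\in A\}.
\end{equation}
We say that $A$ is in \emph{general position} if any $d+2$ or fewer of the vectors $\alpha(p)$, $p\in A$, are affinely independent.

\begin{definition}
A point $u$ is \emph{tame} for $A$ if there are a neighbourhood $W$ of $u$ and a finite non-empty set $A_0\subset A$ such that, at every point of $W$, each generator outside $A_0$ has strictly worse power than some generator in $A_0$.
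\end{definition}

\begin{lemma}\label{le:tame}
Let $A$ be in general position.
\begin{enumerate}
\item If $C(p,A)$ contains a tame point, then it has non-empty interior. Every tame point lies in a cell.
\item Suppose that all points are tame and all cells are bounded. If $\kappa=1$, suppose also that each cell lies in an open hemisphere. Then $\cL(A)$ is a face-to-face, normal tessellation.
\end{enumerate}
\end{lemma}

\begin{proof}
At a tame point $u$, the best power is attained by finitely many generators $p_1,\dots,p_m$, and near $u$ only these compete. The linear forms $g_i=\langle\alpha(p_1)-\alpha(p_i),\cdot\rangle$, $2\leq i\leq m$, vanish at $\hat u\neq0$. By general position, $m\leq d+1$ and these forms are linearly independent.

The vector $\hat u$ and the tangent space at $u$ together span $\RR^{d+1}$. Hence $g_2,\dots,g_m$ are part of a local coordinate system at $u$. In these coordinates $C(p_1,A)$ is the orthant $\{g_2,\dots,g_m\geq0\}$. The order of the $p_i$ was arbitrary, so (1) follows.

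Under the assumptions of (2), the cells form a locally finite covering. They are compact and locally polyhedral, and they are convex with disjoint interiors by \eqref{eq:linear}. An intersection of cells is obtained from any one of them by turning some of the inequalities \eqref{eq:linear} into equalities, so it is a face. Finally, the face having $u$ in its relative interior is given near $u$ by $g_2=\dots=g_m=0$. It has dimension $d+1-m$ and lies in exactly $m$ cells.
\end{proof}

\section{Random coverings by balls}

Let $\nu$ be a measure on $(0,\infty)$, concentrated on $(0,\pi/2)$ if $\kappa=1$. Put
\[
\Phi(r)=\exp\Big(\int V(\rho-r)\,\nu(\dd\rho)\Big),\qquad r\geq0,
\]
and assume that $\Phi(r)<\infty$ for all $r>0$. Then $\Phi:[0,\infty)\to[1,\infty]$ is continuous and non-increasing. Let $\xi$ be a Poisson process with intensity measure $\Vol\otimes\nu$. We regard its points $(v,\rho)$ as open balls $B(v,\rho)$, and write $U$ for the closed set that they leave uncovered.

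\begin{theorem}\label{thm:cover}
There is a constant $K_d$, depending only on $d$, such that for every Borel set $E$ of diameter at most $1$,
\[
K_d^{-1}\Capa_\Phi(E)\leq\PP(U\cap E\neq\emptyset)\leq K_d\Capa_\Phi(E).
\]
\end{theorem}

\subsection{A discrete energy}
By \eqref{eq:choquet}, it suffices to treat non-empty compact $E$. The inverse of the exponential map at a point of $E$ sends $E$ into $[-2,2)^d$ and distorts distances by a factor of at most $2$. Pull back the half-open dyadic subcubes of $[-2,2)^d$ and discard empty sets. This gives nested partitions $\cQ_0=\{E\},\cQ_1,\cQ_2,\dots$ of $E$ into $\sigma$-compact sets with the following properties:
\begin{itemize}
\item each $Q\in\cQ_j$ has diameter at most $\delta_j=8\sqrt d\,2^{-j}$;
\item each $Q\in\cQ_j$ contains at most $2^d$ members of $\cQ_{j+1}$, called its children;
\item for each $b\geq1$, at most $N_b$ members of $\cQ_j$ lie within distance $2b\delta_j$ of a given one, where $N_b$ depends only on $b$ and $d$.
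\end{itemize}
Put $w_j=\Phi(\delta_j)$ and $w_{-1}=0$. For a probability measure $\sigma$ on $E$, let
\[
I_j(\sigma)=\sum_{Q\in\cQ_j}\sigma(Q)^2,\qquad\cD_n(\sigma)=\sum_{j=0}^n(w_j-w_{j-1})I_j(\sigma).
\]
The following comparison is a version of an argument of Pemantle and Peres \cite{PP}.

\begin{lemma}\label{le:energy}
For all $n\geq0$ and $b\geq1$ we have $\cD_n(\sigma)\leq\cE_\Phi(\sigma)$ and
\begin{equation}\label{eq:truncated}
\iint\Phi\big(\max\{\dk(x,y)/b,\delta_n\}\big)\,\sigma(\dd x)\sigma(\dd y)\leq N_b\,\cD_n(\sigma).
\end{equation}
Consequently $\cE_{\Phi(\cdot/b)}(\sigma)\leq N_b\,\cE_\Phi(\sigma)$.
\end{lemma}

\begin{proof}
Let $J(x,y)$ be the largest $j\leq n$ for which $x$ and $y$ lie in the same member of $\cQ_j$. Then $\cD_n(\sigma)$ is the integral of $w_{J(x,y)}$ against $\sigma\otimes\sigma$, and $w_{J(x,y)}\leq\Phi(\dk(x,y))$. This proves the first claim.

Since $\Phi$ is non-increasing,
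\[
\Phi(\max\{r/b,\delta_n\})\leq w_0+\sum_{j=1}^n(w_j-w_{j-1})\mathbf 1\{r<2b\delta_j\}.
\]
The third property of the partitions, together with $2\sigma(Q)\sigma(Q')\leq\sigma(Q)^2+\sigma(Q')^2$, gives $(\sigma\otimes\sigma)\{\dk<2b\delta_j\}\leq N_bI_j(\sigma)$. This proves \eqref{eq:truncated}. Letting $n\to\infty$ gives the last claim.
\end{proof}

\subsection{The capacity estimate}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
\emph{Lower bound.} This is the classical second moment argument. Let $U_\varepsilon$ be the set not covered by the balls of radius greater than $\varepsilon$. By \eqref{eq:growth}, the number $a_\varepsilon=\int_{(\varepsilon,\infty)}V\,\dd\nu$ is finite. For a probability measure $\sigma$ on $E$, the variable $Y=e^{a_\varepsilon}\sigma(U_\varepsilon)$ has mean one. By Lemmas~\ref{le:lens} and~\ref{le:energy},
\begin{align*}
\EE Y^2&=\iint\exp\Big(\int_{(\varepsilon,\infty)}\Vol\big(B(x,\rho)\cap B(y,\rho)\big)\,\nu(\dd\rho)\Big)\sigma(\dd x)\sigma(\dd y)\\
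&\leq N_{b_d}\,\cE_\Phi(\sigma).
\end{align*}
Hence $\PP(U_\varepsilon\cap E\neq\emptyset)\geq\PP(Y>0)\geq1/(N_{b_d}\cE_\Phi(\sigma))$. The compact sets $U_\varepsilon\cap E$ decrease to $U\cap E$ as $\varepsilon\downarrow0$, and the lower bound follows.

\smallskip
\emph{Upper bound.} Let $H_Q=\{U\cap Q\neq\emptyset\}$ and $q(Q)=\PP(H_Q)$. We may assume $q(E)>0$. We shall construct a measure of small energy from these probabilities.

Fix $Q\in\cQ_j$ and $z\in Q$. Every ball in the family
\[
\mathcal B=\{(v,\rho):\dk(v,z)<\rho-\delta_j\}
\]
contains $Q$, and $\PP(\xi(\mathcal B)=0)=1/w_j$. In particular,
\begin{equation}\label{eq:one}
q(Q)\leq1/w_j.
\end{equation}
For a child $Q'$ of $Q$, let $H^*_{Q'}$ be the event that the balls of $\xi$ outside $\mathcal B$ do not cover $Q'$. These events are decreasing and independent of $\xi(\mathcal B)$, and $H_{Q'}=\{\xi(\mathcal B)=0\}\cap H^*_{Q'}$. For any two children $Q',Q''$, the Harris--FKG inequality therefore gives
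\begin{equation}\label{eq:two}
\PP(H_{Q'}\cap H_{Q''})\geq\frac{\PP(H^*_{Q'})\PP(H^*_{Q''})}{w_j}=w_j\,q(Q')q(Q'').
\end{equation}
Note that the two children may be adjacent.

Let $N\leq2^d$ be the number of children of $Q$ that meet $U$, and put $S(Q)=\EE N=\sum_{Q'}q(Q')$. Since $q(Q)=\PP(N\geq1)$ and $N(N-1)\leq2^d(N-1)_+$, inequality \eqref{eq:two} yields
\begin{equation}\label{eq:defect}
S(Q)-q(Q)=\EE(N-1)_+\geq2^{-d}w_j\sum_{Q'\neq Q''}q(Q')q(Q'').
\end{equation}
The sum runs over ordered pairs of distinct children.

From now on we discard all sets with $q(Q)=0$. Define masses recursively by
\[
\theta(E)=1,\qquad\theta(Q')=\theta(Q)\,\frac{q(Q')}{S(Q)}\quad\text{for each child $Q'$ of $Q$},
\]
and put
\[
I_j=\sum_{Q\in\cQ_j}\theta(Q)^2,\qquad Z_j=\sum_{Q\in\cQ_j}\frac{\theta(Q)^2}{q(Q)}.
\]
The children of $Q$ contribute $\theta(Q)^2/S(Q)$ to $Z_{j+1}$. Using $q(Q)\leq S(Q)$ and then \eqref{eq:defect}, we obtain
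\begin{align*}
Z_j-Z_{j+1}&\geq\sum_{Q\in\cQ_j}\theta(Q)^2\,\frac{S(Q)-q(Q)}{S(Q)^2}\\
&\geq2^{-d}w_j\sum_{Q\in\cQ_j}\sum_{Q'\neq Q''}\theta(Q')\theta(Q'')=2^{-d}w_j(I_j-I_{j+1}).
\end{align*}
Moreover $Z_0=1/q(E)$, and $Z_n\geq w_nI_n$ by \eqref{eq:one}. Summing over $j<n$ gives
\[
\frac{2^d}{q(E)}\geq\sum_{j=0}^{n-1}w_j(I_j-I_{j+1})+w_nI_n=\sum_{j=0}^n(w_j-w_{j-1})I_j.
\]

Let $\sigma_m$ place the mass $\theta(Q)$ at one point of each $Q\in\cQ_m$. For $m\geq n$, the last sum equals $\cD_n(\sigma_m)$. By \eqref{eq:truncated},
\[
\iint\Phi\big(\max\{\dk(x,y),\delta_n\}\big)\,\sigma_m(\dd x)\sigma_m(\dd y)\leq\frac{2^dN_1}{q(E)}.
\]
The integrand is bounded and continuous, so the same bound holds for a weak limit point $\sigma$ of $(\sigma_m)$ on the compact set $E$. Letting $n\to\infty$ gives $\cE_\Phi(\sigma)\leq2^dN_1/q(E)$. Thus $q(E)\leq2^dN_1\Capa_\Phi(E)$.
\end{proof}

Any Borel set splits into countably many pieces of diameter at most $1$. A measure of finite energy charges some compact subset of one of them. Hence, for every Borel set $E$,
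\begin{equation}\label{eq:polar}
U\cap E=\emptyset\text{ almost surely}\quad\Longleftrightarrow\quad\Capa_\Phi(E)=0.
\end{equation}

\subsection{Closed balls and subspaces}
Cells are closed sets, so we need to know that closing the balls does not help.

\begin{lemma}\label{le:closed}
Let $E$ be a Borel set. Almost surely, if $U\cap E\neq\emptyset$, then some point of $E$ lies in none of the closed balls $\overline B(v,\rho)$, $(v,\rho)\in\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:choquet} we may assume that $E$ is compact. Suppose that $U\cap E$ is non-empty and covered by the countably many closed balls. By Baire's theorem, there are $(v,\rho)\in\xi$ and a set $W$ from a fixed countable base such that
\[
\emptyset\neq U\cap E\cap\overline W\subset\overline B(v,\rho).
\]
Let $F$ be the part of $E\cap\overline W$ that is not covered by the other open balls of $\xi$. Then $F$ is contained in $\overline B(v,\rho)$ but not in $B(v,\rho)$. Thus $\max_{u\in F}\dk(v,u)=\rho$.

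By the Mecke formula, it suffices to show that for a fixed non-empty compact set $F$ and fixed $\rho$, the set $\Sigma$ of centres $v$ satisfying this equation has volume zero. Let $v\in\Sigma$, and let $u\in F$ attain the maximum. Then $\Sigma\subset\overline B(u,\rho)$, and $v$ lies on the boundary of this ball. Hence $\Sigma$ has no Lebesgue density points, so it is a null set.
\end{proof}

\begin{corollary}\label{cor:subspace}
Let $L_k$ be a totally geodesic subspace of dimension $1\leq k\leq d$. Then $U\cap L_k=\emptyset$ almost surely if and only if $\int_0^1\Phi(r)r^{k-1}\,\dd r=\infty$. If the integral is finite and $\kappa\leq0$, then $U\cap L_k\neq\emptyset$ almost surely.
\end{corollary}

\begin{proof}
If the integral is finite, the normalised volume measure on a small ball of $L_k$ has finite energy.

Conversely, let $\sigma$ be a probability measure with compact support in $L_k$. For $r\leq1$, its support can be partitioned into $O(r^{-k})$ sets of diameter less than $r$. The Cauchy--Schwarz inequality gives $(\sigma\otimes\sigma)\{\dk<r\}\geq cr^k$ with $c=c(\sigma)>0$. Since $\Phi$ is non-increasing, $\cE_\Phi(\sigma)\geq ck\int_0^1\Phi(r)r^{k-1}\,\dd r$. The first assertion now follows from \eqref{eq:polar}.

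For $\kappa\leq0$, the event $\{U\cap L_k\neq\emptyset\}$ is invariant under a translation along a geodesic of $L_k$. Large powers of this translation move any bounded set of centres off itself. The Poisson process is therefore mixing under it, and the event has probability $0$ or $1$.
\end{proof}

\subsection{Prescribed radii}
The next corollary is not needed for the tessellation results. It states our covering theorem in the classical setting of \cite{Kahane,Zhou}.

\begin{corollary}\label{cor:dvoretzky}
Let $X$ be $\mathbb S^d$ or $\RR^d/\mathbb Z^d$, of volume $|X|$. Let $1/4>r_1\geq r_2\geq\dots\to0$, and let $x_1,x_2,\dots$ be independent uniform points of $X$. Put $\Psi(r)=\exp\big(\sum_nV(r_n-r)/|X|\big)$. A Borel set $E\subset X$ is almost surely contained in $\limsup_nB(x_n,r_n)$ if and only if $\Capa_\Psi(E)=0$.
\end{corollary}

\begin{proof}
Suppose first that $V(r_n)\geq n^{-9/10}$ for infinitely many $n$. For such $n$, partition $X$ into $O(n)$ sets of diameter at most $r_n/2$. A given one of them is contained in no ball with index in $[n/2,n]$ with probability at most $\exp(-cn^{1/10})$. So $X$ is almost surely covered infinitely often. Also $\Psi(r_n/2)\geq\exp(cn^{1/10})$, so the Cauchy--Schwarz inequality shows that every probability measure has infinite energy.

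Otherwise $V(r_n)<n^{-9/10}$ for all large $n$. Group the indices into blocks $(j^2,(j+1)^2]$ of size $m_j=2j+1$, and extend the centres of each block to an infinite independent uniform sequence. Let $P_j^\pm$ be independent Poisson variables with means $m_j\pm m_j^{2/3}$. Let $\xi^+$ consist of the balls of radius $r_{j^2}$ about the first $P_j^+$ centres of each block $j$. Define $\xi^-$ in the same way, using $r_{(j+1)^2}$ and $P_j^-$.

These are Poisson processes. By Chernoff's bound and the Borel--Cantelli lemma, almost surely $P_j^-\leq m_j\leq P_j^+$ for all large $j$. By summation by parts, the logarithms of their kernels differ from $\log\Psi$ by at most a constant times $\sum_jj^{2/3}V(r_{j^2})<\infty$. Removing finitely many blocks also changes the kernels only by bounded factors.

The equivalence \eqref{eq:polar} applies on the torus too, after cutting $E$ into small pieces. If $\Capa_\Psi(E)=0$, then every tail of $\xi^-$ covers $E$ almost surely, and hence so does every tail of the original sequence. If $\Capa_\Psi(E)>0$, then with positive probability $\xi^+$ misses a point of $E$, and that point is covered only finitely often.
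\end{proof}

\begin{remark}
By Lemmas~\ref{le:lens} and~\ref{le:energy}, one may replace $V(r_n-r)$ in $\Psi$ by the volume of the overlap of two balls of radius $r_n$ at distance $r$. For $d=1$, Corollary~\ref{cor:dvoretzky} is then Kahane's theorem. The case $E=\RR^d/\mathbb Z^d$ is the one settled by Zhou.
\end{remark}

\section{Poisson--Laguerre tessellations}

We now prove Theorems~\ref{thm:existence} and~\ref{thm:capacity}.

\begin{lemma}\label{le:weights}
If $s\prec s'$ and $G_\mu(s')<\infty$, then
\begin{equation}\label{eq:finite}
\int_{D_s}V\big(\rho_{s''}(t)+R\big)\,\mu(\dd t)<\infty\qquad\text{for all }s''>0,\ R\geq0.
\end{equation}
If $\mu$ is explosive, then $\Phi_\mu(r)<\infty$ for all $r>0$, and every neighbourhood of $s_*$ has infinite $\mu$-measure.
\end{lemma}

\begin{proof}
On $D_s$ we have $\rho_{s'}\geq\rho_{s'}(s)>0$, and the explicit formulas show that $\rho_{s''}-\rho_{s'}$ is bounded above. By \eqref{eq:growth}, the integrand in \eqref{eq:finite} is at most a constant times $V(\rho_{s'}(t))$. This proves \eqref{eq:finite}.

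Let $\mu$ be explosive. For $r>0$, the set $\{\rho_{s_*}>r\}$ lies in $D_s$ for some $s\prec s_*$, so $\Phi_\mu(r)<\infty$. Suppose that some open interval around $s_*$ had finite measure, and choose $s\prec s_*\prec s''$ in it. The contribution of $D_s$ to $G_\mu(s'')$ is finite by \eqref{eq:finite}. The remaining contribution is the integral of a bounded function over a set of finite measure. Thus $G_\mu(s'')<\infty$, a contradiction.
\end{proof}

For fixed $h$, a non-zero affine function of $\alpha(v,h)$ is a non-zero real-analytic function of $v$, so it vanishes only on a null set. By the multivariate Mecke formula, $\eta_\mu$ is almost surely in general position.

For explosive $\mu$, we attach to each generator $p=(v,h)$ with $h\prec s_*$ the open ball $B_p=B(v,\rho_{s_*}(h))$. These balls form a Poisson process as in Section~4, and its kernel is $\Phi_\mu$. We again write $U$ for the uncovered set.

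\begin{proposition}\label{prop:reduction}
The following statements hold almost surely.
\begin{enumerate}
\item If $\mu$ is degenerate, then $\cL^d_\kappa(\mu)$ is empty.
\item If $\mu$ is regular and $\eta_\mu\neq\emptyset$, then every point is tame.
\item If $\mu$ is explosive, then every point outside $U$ is tame, and $\pow(p,\cdot)\preceq s_*$ on $C(p,\eta_\mu)$ for each $p\in\eta_\mu$. Moreover,
\begin{equation}\label{eq:sandwich}
\bigcup_pB_p\subset\bigcup_{C\in\cL^d_\kappa(\mu)}C\subset\bigcup_p\overline{B_p}.
\end{equation}
If $U=\emptyset$, then the diagram is a face-to-face, normal tessellation with bounded cells.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At a fixed point there are almost surely generators with power better than any given $s>0$. So the best power is not attained there. Applying this to a countable dense set shows that no $C(p,\eta_\mu)$ has an interior point.

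For (2) and (3), let $s\prec s'$ with $G_\mu(s')<\infty$. By \eqref{eq:finite}, only finitely many generators have power better than $s$ somewhere in a given bounded set. Almost surely this holds simultaneously for all such rational $s$ and all bounded sets. If $\pow(p,u)\prec s$ for some generator $p$, then the same is true in a neighbourhood of $u$, and so $u$ is tame.

(2) It remains only to treat points at which no generator has positive power. This can happen only on the sphere. If $\mu$ is finite, then $\eta_\mu$ is finite and all points are tame. If $\mu$ is infinite, the nuclei are dense and there are no such points.

(3) At a point outside $U$, some generator has power better than $s_*$, so the point is tame. By Lemma~\ref{le:weights}, almost surely every pair $(u,s_*)$ is an accumulation point of $\eta_\mu$. At each $u$ there are thus generators with power arbitrarily close to $s_*$. Hence $\pow(p,\cdot)\preceq s_*$ on $C(p,\eta_\mu)$.

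It follows that $C(p,\eta_\mu)\subset\overline{B_p}$ if $h\prec s_*$, and that $C(p,\eta_\mu)$ has at most one point otherwise. This gives the second inclusion in \eqref{eq:sandwich}. It also shows that cells are bounded and, on the sphere, lie in open hemispheres. The remaining claims follow from Lemma~\ref{le:tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
By \eqref{eq:sandwich} and Lemma~\ref{le:closed}, the event that some point of $E$ lies in no cell agrees with $\{U\cap E\neq\emptyset\}$ up to a null set. Apply Theorem~\ref{thm:cover} and \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For degenerate $\mu$ the diagram is empty. For explosive $\mu$, Proposition~\ref{prop:reduction} and Lemma~\ref{le:closed} show that almost surely one of two things happens. Either $U=\emptyset$ and the diagram is a tessellation with the stated properties, or $U\neq\emptyset$ and some point lies in no cell. Corollary~\ref{cor:subspace} with $k=d$ completes this case.

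For regular $\mu$ and $\kappa\neq0$, the diagram is almost surely a face-to-face, normal tessellation with bounded cells by \cite[Theorem 1.1]{Spanos}. For regular $\mu$ and $\kappa=0$, Proposition~\ref{prop:reduction}(2) and Lemma~\ref{le:tame} reduce the claim to boundedness of the cells. An unbounded cell with nucleus $v$ contains a ray, say of direction $w$. By \eqref{eq:linear}, every nucleus $v'$ then satisfies $\langle v'-v,w\rangle\leq0$. Almost surely no halfspace contains all the nuclei.
\end{proof}

\section{Proof of Theorem~\ref{thm:section}}

The formula for $\tilde\mu$ comes from the same change of variables as in \cite{GW,GS,Spanos}. What has to be added is the identification of the cells when the diagram is not a tessellation, and the criterion \eqref{eq:EC}.

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Let $\bar v$ be the point of $L_k$ nearest to $v$, and let $r=\dk(v,\bar v)$. On the sphere we discard the null set where $r=\pi/2$. Pythagoras' theorem gives $c_\kappa(\dk(v,u))=c_\kappa(r)\,c_\kappa(\dk(\bar v,u))$ for $u\in L_k$. The map $T(v,h)=(\bar v,h\,c_\kappa(r))$ therefore preserves powers on $L_k$, and
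\begin{equation}\label{eq:trace}
C(p,\eta_\mu)\cap L_k=C(Tp,T\eta_\mu),\qquad p\in\eta_\mu.
\end{equation}

In tubular coordinates about $L_k$, after integrating out the normal direction, the volume element is
\[
\omega_{d-k}\cos_\kappa^k(r)\sin_\kappa^{d-k-1}(r)\,\dd r\,\Vol_{L_k}(\dd\bar v).
\]
For a fixed weight $t$, substitute $s=t\,c_\kappa(r)$. If $\kappa=\pm1$, then $\sin_\kappa r=|t^2-s^2|^{1/2}/t$ and $|\dd s|=t\sin_\kappa(r)\,\dd r$. If $\kappa=0$, then $r=\sqrt{\log(s/t)}$ and $\dd s=2sr\,\dd r$. By Tonelli's theorem and the mapping theorem, $T\eta_\mu$ is a Poisson process with intensity measure $\Vol_{L_k}\otimes\tilde\mu$, where $\tilde\mu$ is the stated $s$-finite measure.

Since $T$ preserves powers on $L_k$, the function $G_{\tilde\mu}$, formed in dimension $k$, equals $G_\mu$. So $\mu$ and $\tilde\mu$ are of the same type, and in the explosive case they have the same threshold. If they are degenerate, both diagrams are empty. Assume from now on that they are not.

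We claim that $\cL(\eta_\mu)\cap L_k=\cL(T\eta_\mu)$ almost surely. By \eqref{eq:trace}, it suffices to show that $C(p,\eta_\mu)$ has non-empty interior whenever it contains a non-empty relatively open set $W\subset L_k$. By Lemma~\ref{le:tame}(1), we only need a tame point in $W$. In the regular case every point is tame. In the explosive case $\pow(p,\cdot)\preceq s_*$ on $W$. The function $\pow(p,\cdot)=\pow(Tp,\cdot)$ is not constant on $W$, so it is strictly better than $s_*$ at some point of $W$. That point is tame. This proves the claim, and with it the equality in distribution.

If $\mu$ is regular, Theorem~\ref{thm:existence} applied to $\tilde\mu$ finishes the proof. If $\mu$ is explosive, the uncovered set of $T\eta_\mu$ is $U\cap L_k$. Apply Proposition~\ref{prop:reduction} and Lemma~\ref{le:closed} in dimension $k$. Up to a null set, the section is a tessellation exactly when $U\cap L_k=\emptyset$, and it then has the stated properties. By Corollary~\ref{cor:subspace}, this event has probability one if and only if \eqref{eq:EC} holds.
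\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
The weight corresponding to a small radius $\rho$ is $t=1/c_\kappa(\rho)$. Thus $|t^2-1|=\rho^2(1+O(\rho^2))$, $|\dd t|=\rho(1+O(\rho^2))\,\dd\rho$ and $\ell=2\log(1/\rho)+O(1)$. Near zero, the intensity measure of the radii therefore has density
\[
\frac d{\omega_d}\,\rho^{-d-1}\Big(\gamma-\frac{\beta}{\log(1/\rho)}+O\big(\log^{-2}(1/\rho)\big)\Big).
\]
For small $\rho>r$ we have $V(\rho-r)=\frac{\omega_d}d\rho^d\big(1+O(r/\rho)+O(\rho^2)\big)$. Radii bounded away from zero contribute $O(1)$ to $\log\Phi_\mu$, by \eqref{eq:finite}. Integrating gives
\[
\log\Phi_\mu(r)=\gamma\log(1/r)-\beta\log\log(1/r)+O(1),\qquad r\downarrow0.
\]
The integral in \eqref{eq:EC} diverges exactly when $\gamma>k$, or $\gamma=k$ and $\beta\leq1$.
\end{proof}

\end{document}
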